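\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Symplectic blowing down by inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Li--Ruan--Zhang blowing down criterion in dimension 6. The same proof blows down projective bundles over a surface in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Birational symplectic geometry studies symplectic manifolds up to blowing up, blowing down and integral deformation (\cite{GS}, \cite{HLR}, \cite{LR}). A basic problem is to decide whether a divisor which looks exceptional can really be blown down. In dimension 6 such a divisor is either $\PP^2$ or a $\PP^1$-bundle over a surface. The first kind can always be blown down. For the second kind, Li, Ruan and Zhang \cite{LRZ} found a numerical criterion. The purpose of this note is to prove their criterion by an elementary argument, which turns out not to depend on the dimension.

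Throughout, $\Sigma$ is a closed connected oriented surface, $V\to\Sigma$ is a complex vector bundle of rank $n\geq 2$, and $p:\PP(V)\to\Sigma$ is its bundle of lines. We write $l$ for the class of a line in a fiber. A closed $2$-form on $\PP(V)$ is called \emph{fibred} if it is nondegenerate on each fiber and induces the complex orientation there. It need not be symplectic.

\begin{definition}\label{def}
A codimension $2$ symplectic submanifold $D=\PP(V)$ of $(M^{2n+2},\omega)$ is a \emph{topological exceptional divisor} over $\Sigma$ if
\begin{enumerate}[label=(\roman*)]
\item its normal bundle satisfies $\langle c_1(N_D),l\rangle=-1$;
\item there is a path of fibred forms from $\omega|_D$ to a form which, on each fiber, is a positive multiple of the Fubini--Study form of a Hermitian metric on $V$.
\end{enumerate}
\end{definition}

In \cite{LRZ} the path in (ii) must consist of symplectic forms and end at a coupling form, so their divisors satisfy our definition. We give $D$ the symplectic orientation and orient $\Sigma$ accordingly. The criterion compares the two numbers
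\[
\rho=\frac{\int_D\omega^n}{\langle[\omega],l\rangle^n}>0,
\qquad \alpha=(-1)^n\int_D c_1(N_D)^n .
\]
Let $t_n(a)\in\{0,\dots,n-1\}$ be the remainder of $a$ modulo $n$. We begin with the necessary condition, which is Theorem 1.4 of \cite{LRZ}.

\begin{theorem}\label{necessary}
Let $D$ be the exceptional divisor of a symplectic blowup along a surface $\Sigma$. Then $\alpha=-\deg N_\Sigma$ and $\rho>\alpha$. If $\Sigma$ is a sphere, then also $\rho>t_n(\alpha)$.
\end{theorem}

By an \emph{integral deformation} we mean a path of symplectic forms $\omega+s\Theta$, where $\Theta$ is a closed form with integral class (cf.\ \cite{HLR}). Here is the converse of Theorem \ref{necessary}, up to such a deformation.

\begin{theorem}\label{sufficient}
Let $D\subset(M^{2n+2},\omega)$ be a topological exceptional divisor over $\Sigma$ with $\rho>\alpha$, and let $x=\langle[\omega],l\rangle$. There is a closed $2$-form $\Theta$, Poincar\'e dual to $D$ and supported in any prescribed neighborhood of $D$, such that
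\begin{enumerate}[label=(\roman*)]
\item $\omega+s\Theta$ is symplectic for $0\leq s<x$;
\item for all $s<x$ close to $x$, the manifold $(M,\omega+s\Theta)$ is the $(x-s)$-blowup of a symplectic manifold along a copy of $\Sigma$, and $D$ is its exceptional divisor.
\end{enumerate}
In particular, $(M,\omega)$ can be blown down along $D$ up to integral deformation.
\end{theorem}

Li, Ruan and Zhang obtain a blowdown for $n=2$. For general $n$ their Theorem 1.6 gives a \emph{weak matching triple}. This is an $S^1$-invariant symplectic form on $\PP(V\oplus\C)$ whose restriction to $\PP(V)$ is cohomologous to $\omega|_D$. We do not use triples, but our argument also yields one that matches exactly.

\begin{prop}\label{triple}
Under the hypotheses of Theorem \ref{sufficient}, and for a suitable choice of $V$, there is a symplectic form on $\PP(V\oplus\C)$ which is invariant under the circle action rotating $V$, and for which the divisor $\PP(V)$ has form $\omega|_D$ and normal bundle $N_D^*$.
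\end{prop}

Now let $\dim M=6$, and let $D$ be any smooth $S^2$-bundle over $\Sigma$. We orient the fibers so that their class $l$ has positive area. On $\PP^2\#\overline{\PP}{}^2$ two classes $l$ arise in this way, and we take the one which comes from a fibration by symplectic spheres. This convention is implicit in \cite{LRZ} and cannot be dropped (Remark \ref{convention}). Their criterion, Theorem 1.10 of \cite{LRZ}, is the following.

\begin{theorem}\label{six}
Let $D$ be a symplectic submanifold of $(M^6,\omega)$ which is an $S^2$-bundle over $\Sigma$ with $\langle c_1(N_D),l\rangle=-1$.
\begin{enumerate}[label=(\roman*)]
\item Assume that $D$ is the exceptional divisor of a blowup along a surface. If $D=S^2\times S^2$ and $\alpha=2$, then $\rho\neq2$. In all other cases $\rho>\alpha$.
\item If $\rho>\alpha$, for instance if $\alpha\leq0$, then $(M,\omega)$ can be blown down along $D$ up to integral deformation.
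\item The conclusion of \textup{(ii)} also holds if $D=S^2\times S^2$, $\alpha=2$ and $\rho\neq2$.
\end{enumerate}
\end{theorem}

The proof in \cite{LRZ} blows down by an equivariant fiber sum with $\PP(V\oplus\C)$. To find a suitable form on that bundle, it computes K\"ahler cones using semistable bundles and Kleiman's criterion. It then matches the forms on $D$ by the uniqueness theorem of Lalonde and McDuff \cite{LM}, which confines the result to dimension 6. The genus zero bound comes from a Gromov--Witten invariant.

We shrink the fibers of $D$ first. The inequality $\rho>\alpha$ says precisely that the ray $[\omega|_D]+s\,c_1(N_D)$, $s>0$, passes through the class of $p^*\sigma$ for some positive area form $\sigma$ on $\Sigma$. The straight segment from $\omega|_D$ to $p^*\sigma$ is symplectic except at its endpoint, and it extends to $M$ by adding a Thom form. Near the endpoint the fibers are small, and Moser's theorem makes the form on $D$ standard. Thus Theorem \ref{sufficient} needs only the theorems of Moser and Weinstein. Four-dimensional theory enters Theorem \ref{six} only to supply fibrations by symplectic spheres, as it also does in \cite{LRZ}.

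The tools are not new. Adding a Thom form is the inflation of Lalonde and McDuff (\cite{LM}, \cite{Mc2}), extended to surfaces of negative square by Li--Usher \cite{LU} and Buse \cite{Bu}. Making a fibred form symplectic by adding a form from the base is Thurston's argument \cite{Th}. The holomorphic section in Lemma \ref{sphere} is the one used in \cite{LRZ} to bound K\"ahler cones of split bundles. Our contribution is the choice of the segment along which to inflate, and the observation that the genus zero bound can be read off from the blowup form itself.

Section 2 treats the local models and inflation. Section 3 contains three facts about projective bundles over a surface. The results above are proved in Section 4.

\section{Blowing up/down and inflation}

From now on we use the same symbol for a form and its pullback under a bundle projection.

\subsection{Neighborhoods of submanifolds}
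Let $E\to B$ be a Hermitian vector bundle with a unitary connection $\nabla$, and let $v$ be the tautological section over the total space. Put
\[
h=|v|^2,\qquad \theta=\frac{\operatorname{Im}\langle\nabla v,v\rangle}{2\pi h}.
\]
The $1$-form $\theta$ is defined off the zero section, while $h\theta$ is smooth on all of $E$. Along the zero section, $d(h\theta)$ has kernel $TB$ and equals $\frac{i}{2\pi}\sum dz_j\wedge d\bar z_j$ on the fibers.

Suppose $B\subset(M,\omega)$ is a closed symplectic submanifold with normal bundle $E$. For \emph{any} choice of $\nabla$, Weinstein's neighborhood theorem \cite[Chapter 3]{McS} identifies a neighborhood of $B$ with
\begin{equation}\label{weinstein}
\big(\{h<\delta\},\ \omega|_B+d(h\theta)\big)
\end{equation}
for small $\delta>0$.

If $E$ is a line bundle, then $d\theta$ is the pullback of a closed form $\kappa$ on $B$ representing $-c_1(E)$. Every representative of $-c_1(E)$ occurs for some $\nabla$. If $\dim B=2n$, then for any $2$-form $\eta$ on $B$ and any function $f=f(h)$ we have, off the zero section,
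\begin{equation}\label{volume}
\big(\eta+d(f\theta)\big)^{n+1}=(n+1)\,f'\,dh\wedge\theta\wedge(\eta+f\kappa)^n .
\end{equation}
Indeed $\eta+d(f\theta)=(\eta+f\kappa)+f'\,dh\wedge\theta$, and $(\eta+f\kappa)^{n+1}=0$ for degree reasons.

\subsection{Blowing up and down}\label{blowup}
Choose a Hermitian metric and a unitary connection on $V\to\Sigma$. They induce a metric and a connection on the tautological line bundle $L\subset p^*V$ over $D=\PP(V)$. Under the identification $L\setminus D=V\setminus\Sigma$, both bundles have the same $h$ and $\theta$. We write
\[
d\theta=\beta .
\]
Then $\beta$ is a closed form on $D$ in the class $\tau=-c_1(L)$. On each fiber it is the Fubini--Study form with lines of area $1$.

For a positive area form $\sigma$ on $\Sigma$ and $\ep>0$, consider
\[
\Omega_0=\sigma+d(h\theta)\ \text{ on }V,\qquad
\Omega_\ep=\sigma+\ep\beta+d(h\theta)\ \text{ on }L.
\]
The map $v\mapsto(1+\ep/h)^{1/2}v$ preserves $\theta$ and adds $\ep$ to $h$. So it identifies $(L\setminus D,\Omega_\ep)$ with $(\{h>\ep\},\Omega_0)$.

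Suppose that $\{h<\ep+\delta\}\subset(V,\Omega_0)$ is embedded as a neighborhood of $\Sigma$ in a symplectic manifold $X$. The \emph{$\ep$-blowup} of $X$ along $\Sigma$ is obtained by removing $\{h\leq\ep\}$ and gluing in $\{h<\delta\}\subset(L,\Omega_\ep)$ by this map. This is the construction of \cite{GS} and \cite[Section 2.1]{LRZ}, written in terms of $h$ and $\theta$. The exceptional divisor is $(D,\sigma+\ep\beta)$, and its normal bundle is $L$. By \eqref{volume}, $\Omega_0$ is nondegenerate on $\{h\leq\ep\}$ if and only if
\begin{equation}\label{small}
\sigma+r\beta\ \text{ is symplectic on $D$ for all }0<r\leq\ep .
\end{equation}

\begin{lemma}\label{recognize}
Let $D=\PP(V)$ be a symplectic divisor in $(M,\omega)$ with $N_D\cong L$. Assume \eqref{small}, and assume that $\omega|_D$ is joined to $\sigma+\ep\beta$ by a path of cohomologous symplectic forms. Then $(M,\omega)$ is an $\ep$-blowup along $\Sigma$ with exceptional divisor $D$.
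\end{lemma}

\begin{proof}
By Moser's theorem we may assume $\omega|_D=\sigma+\ep\beta$, after composing the embedding of $D$ with a diffeomorphism isotopic to the identity. The normal bundle is still isomorphic to $L$. By \eqref{weinstein}, a neighborhood of $D$ is $\{h<\delta\}\subset(L,\Omega_\ep)$. By \eqref{small}, we can shrink $\delta$ so that $\Omega_0$ is symplectic on $U=\{h<\ep+\delta\}\subset V$. Glue $U$ to $M\setminus D$, identifying $\{0<h<\delta\}\subset L$ with $\{\ep<h<\ep+\delta\}\subset U$ as above. The result is a symplectic manifold whose $\ep$-blowup is $(M,\omega)$.
\end{proof}

\subsection{Inflation along a divisor}

\begin{lemma}\label{inflate}
Let $D\subset(M,\omega)$ be a closed symplectic submanifold of codimension $2$, and let $\kappa$ be a closed form on $D$ representing $-c_1(N_D)$. Assume that $\omega|_D-s\kappa$ is symplectic for $0\leq s<x$. Then there is a closed form $\Theta$, Poincar\'e dual to $D$ and supported in any prescribed neighborhood of $D$, such that $\omega+s\Theta$ is symplectic for $0\leq s<x$. With respect to this form, $D$ carries the form $\omega|_D-s\kappa$ and has normal bundle $N_D$.
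\end{lemma}

\begin{proof}
Use the model \eqref{weinstein} with a connection for which $d\theta=\kappa$. Let $\chi:[0,\delta)\to[0,1]$ be a smooth nonincreasing function, equal to $1$ near $0$ and to $0$ near $\delta$. Put
\[
\Theta=-d\big(\chi(h)\theta\big).
\]
Near $D$ this is $-\kappa$, so $\Theta$ extends to a smooth closed form on $M$. Its integral over each normal disk is $1$, so it is a Thom form of $D$.

Near $D$ we have $\omega+s\Theta=(\omega|_D-s\kappa)+d(h\theta)$. This is nondegenerate along $D$, with the stated restriction and normal bundle. On $\{0<h<\delta\}$ we have
\[
\omega+s\Theta=\omega|_D+d(f\theta),\qquad f=h-s\chi(h),
\]
where $f'\geq1$ and $-s\leq f<\delta$. By \eqref{volume} it suffices to check that $\omega|_D+r\kappa$ is nondegenerate for $-s\leq r<\delta$. For $r\leq0$ this is the hypothesis. For $r>0$ it follows from \eqref{volume} applied to $\omega$ itself.
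\end{proof}

\section{Fibred forms on projective bundles over a surface}

In this section $D=\PP(V)$ and $d=\deg V$. We orient $D$ by the orientation of $\Sigma$ and the complex orientation of the fibers, and $\sigma$ is a positive area form on $\Sigma$.

\subsection{Cohomology}
Let $F$ be the pullback of the positive generator of $H^2(\Sigma;\Z)$. By the Leray--Hirsch theorem and the defining relation of Chern classes, $\tau$ and $F$ form a basis of $H^2(D;\Z)$, with
\[
F^2=0,\qquad \tau^{n-1}F=1,\qquad \tau^n=-d,\qquad
\langle\tau,l\rangle=1,\qquad\langle F,l\rangle=0 .
\]

\begin{lemma}\label{numbers}
Suppose $D\subset(M,\omega)$ is a symplectic divisor with $\langle c_1(N_D),l\rangle=-1$. After tensoring $V$ with a line bundle, we have $N_D\cong L$. If then $[\omega|_D]=x\tau+yF$ with $x>0$, we have
\[
\alpha=-d,\qquad \rho=\alpha+\frac{ny}{x}.
\]
\end{lemma}

\begin{proof}
We have $c_1(N_D)=c_1(L)+kF$ for some integer $k$. Tensoring $V$ with a line bundle of degree $k$ leaves $\PP(V)$ unchanged and adds $kF$ to $c_1(L)$. After this change, $\alpha=\tau^n=-d$ and $(x\tau+yF)^n=-dx^n+nx^{n-1}y$.
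\end{proof}

\subsection{Adding a form from the base}

\begin{lemma}\label{thurston}
\begin{enumerate}[label=(\roman*)]
\item If $\eta$ is fibred and $\eta^n>0$, then $a\eta+c\sigma$ is symplectic for all $a>0$ and $c\geq0$.
\item If $\eta_t$, $0\leq t\leq1$, is a path of fibred forms, then there is $\ep_0>0$ such that $(\sigma+r\eta_t)^n>0$ for all $t$ and all $0<r\leq\ep_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma^2=0$, we have
\[
(a\eta+c\sigma)^n=a^{n-1}\big(a\,\eta^n+nc\,\eta^{n-1}\wedge\sigma\big).
\]
For a fibred form, $\eta^{n-1}\wedge\sigma$ is a positive volume form. This gives (i), and (ii) follows by compactness.
\end{proof}

\subsection{Bundles over the sphere}

\begin{lemma}\label{sphere}
Let $\Sigma=S^2$ and $y=\int_\Sigma\sigma$. If \eqref{small} holds, then $y>k\ep$ for some integer $k\geq d/n$.
\end{lemma}

\begin{proof}
Identify $\Sigma$ with $\PP^1$, respecting the orientation. Over a Riemann surface, every unitary connection is the Chern connection of a holomorphic structure \cite[Chapter I]{Ko}. This makes $D$ a complex manifold and $L$ a holomorphic subbundle of $p^*V$, carrying its Chern connection. Hence $\beta$ has type $(1,1)$. As $\beta$ is positive on the fibers, the $(1,1)$-form $\sigma+r\beta$ is positive for small $r>0$. By \eqref{small} it does not degenerate for $0<r\leq\ep$, so $\sigma+\ep\beta$ is K\"ahler.

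A holomorphic vector bundle on $\PP^1$ is a sum of line bundles \cite{Gro}. So $V$ has a holomorphic line subbundle of some degree $k\geq d/n$. It defines a holomorphic section of $D$ on which $L$ has degree $k$. The area of this section is $y-k\ep$, which must be positive.
\end{proof}

\section{Proofs of the theorems}

\subsection{Arbitrary dimension}

\begin{proof}[Proof of Theorem \ref{necessary}]
By Section \ref{blowup} we have $V=N_\Sigma$, $N_D=L$ and $\omega|_D=\sigma+\ep\beta$, and \eqref{small} holds. By \eqref{small} and Lemma \ref{thurston}(ii), the symplectic orientation of $D$ is the one used in Section 3. The class of $\omega|_D$ is $\ep\tau+yF$, where $y>0$ is the area of $\Sigma$. So Lemma \ref{numbers} gives $\alpha=-\deg N_\Sigma$ and $\rho=\alpha+ny/\ep>\alpha$.

If $\Sigma$ is a sphere, Lemma \ref{sphere} gives $\rho>\alpha+nk$, where $\alpha+nk\geq0$. This integer is congruent to $\alpha$ modulo $n$, so it is at least $t_n(\alpha)$.
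\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
Choose $V$ as in Lemma \ref{numbers} and write $[\omega|_D]=x\tau+yF$. The hypothesis $\rho>\alpha$ means that $y>0$. Let $\sigma$ be a positive area form on $\Sigma$ of total area $y$, and put
\[
\kappa=\frac{\omega|_D-\sigma}{x}.
\]
This is a fibred form in the class $\tau=-c_1(N_D)$, and
\begin{equation}\label{segment}
\omega|_D-s\kappa=\Big(1-\frac sx\Big)\omega|_D+\frac sx\,\sigma=\sigma+(x-s)\kappa .
\end{equation}
By Lemma \ref{thurston}(i), the middle expression is symplectic for $0\leq s<x$. Lemma \ref{inflate} now provides $\Theta$ and proves (i).

Next we join $\kappa$ to $\beta$ by a path $\kappa_t$ of fibred forms in the class $\tau$. Let $\eta_t$ be the path in Definition \ref{def}(ii), and define $\beta$ using the Hermitian metric given there and any unitary connection. (Tensoring with a Hermitian line bundle does not change the Fubini--Study forms.) Write $[\eta_t]=x_t\tau+y_tF$. Then $x_t$ never vanishes, since $\eta_t$ is fibred, so $x_t>0$. The forms
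\[
\frac{1}{x_t}\Big(\eta_t-\frac{y_t}{y}\,\sigma\Big)
\]
are fibred and represent $\tau$. The first is $\kappa$. The last agrees with $\beta$ on every fiber, so a straight segment to $\beta$ completes the path.

By Lemma \ref{thurston}(ii), there is $\ep_0\in(0,x)$ such that $\sigma+r\kappa_t$ is symplectic for all $t$ and all $0<r\leq\ep_0$. Let $s=x-\ep$ with $0<\ep\leq\ep_0$. Then \eqref{small} holds. By \eqref{segment}, the form $\omega+s\Theta$ restricts to $\sigma+\ep\kappa$ on $D$, and the cohomologous symplectic forms $\sigma+\ep\kappa_t$ join this to $\sigma+\ep\beta$. Lemma \ref{recognize} proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{triple}]
Keep the notation of the last proof. Reverse and reparametrize the path to get a smooth family $\lambda_r$, $r\geq0$, with $\lambda_r=\beta$ near $r=0$ and $\lambda_r=\kappa$ for $r\geq\ep_0$. Then $\sigma+r\lambda_r$ is symplectic for $0<r\leq x$, by the choice of $\ep_0$ and by \eqref{segment}. Using Hodge theory, write $\lambda_r=\beta+d\gamma_r$ with $\gamma_r$ smooth in $r$ and zero near $r=0$. On $V$ put
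\[
\Omega=\sigma+d\big(h(\theta+\gamma_h)\big).
\]
This equals $\Omega_0$ near $\Sigma$. Elsewhere, as in \eqref{volume},
\[
\Omega^{n+1}=(n+1)\,dh\wedge\theta\wedge(\sigma+h\lambda_h)^n,
\]
because the remaining terms contain forms of degree greater than $2n$ on $D$. So $\Omega$ is symplectic near $\{h\leq x\}$. The circle action on $V$ preserves $\Omega$ and has moment map $h$. The symplectic cut \cite{Le} of $\{h\leq x\}$ is equivariantly diffeomorphic to $\PP(V\oplus\C)$. Its divisor $\PP(V)$ has normal bundle $L^*$ and carries the reduced form $\sigma+x\kappa=\omega|_D$.
\end{proof}

\subsection{Dimension six}
We quote the following result of Gromov, McDuff, Taubes and Li--Liu (\cite{Gr}, \cite{Mc1}, \cite{Ta}, \cite{LL}; see \cite[Section 3]{Sa} for a summary).

\begin{theorem}\label{ruling}
A symplectic $4$-manifold which is diffeomorphic to an $S^2$-bundle over a closed oriented surface admits a fibration by symplectic spheres. If it is diffeomorphic to $S^2\times S^2$, it is symplectomorphic to a product of two spheres with area forms.
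\end{theorem}

\begin{proof}[Proof of Theorem \ref{six}]
The intersection form of $D$ has signature $(1,1)$, and $[\omega|_D]^2>0$. So there are exactly two primitive classes of square zero and positive area, namely $l$ and another class $l'$. Let $k=l\cdot l'\neq0$. For every $c\in H^2(D;\R)$,
\begin{equation}\label{square}
c^2=\frac2k\,\langle c,l\rangle\langle c,l'\rangle .
\end{equation}
If $l'$ is represented by a sphere, then that sphere maps to $\Sigma$ with nonzero degree, and so $\Sigma=S^2$.

It follows that $l$ is the class of a fibration by symplectic spheres. For $\Sigma\neq S^2$ this is the first part of Theorem \ref{ruling}, for $S^2\times S^2$ it is the second part, and for the nontrivial bundle over $S^2$ it is our convention. We use this fibration from now on, which changes neither $\rho$ nor $\alpha$.

(ii) Every oriented $S^2$-bundle over a surface has the form $\PP(V)$ \cite[Section 6.2]{McS}. Both $\omega|_D$ and $\beta$ are positive area forms on the fibers, so the segment between them consists of fibred forms. Thus $D$ is a topological exceptional divisor, and Theorem \ref{sufficient} applies.

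(iii) By Theorem \ref{ruling}, $D$ is a product of spheres in the classes $l$ and $l'$, and $k=1$. Applying \eqref{square} to $c_1(N_D)$, whose square is $2$, gives $\langle c_1(N_D),l'\rangle=-1$. Applying it to $[\omega|_D]$ shows that the ratio $\rho'$ defined by $l'$ satisfies $\rho\rho'=4$. As $\rho\neq2$, one of the two ratios exceeds $2=\alpha$. Apply (ii) to the corresponding fibration.

(i) The fibers of the blowup are symplectic spheres of normal degree $-1$, in the class $l$ or $l'$. If the class is $l$, then $\rho>\alpha$ by Theorem \ref{necessary}. Suppose it is $l'$. Then $\Sigma=S^2$, so $c_1(TD)^2=8$. By adjunction $c_1(TD)$ takes the value $2$ on both $l$ and $l'$, so \eqref{square} gives $k=1$. Hence the intersection form is even and $D=S^2\times S^2$. Now \eqref{square} gives $\alpha=2$ and $\rho\rho'=4$. By Theorem \ref{necessary} we have $\rho'>2$, so $\rho\neq2$.
\end{proof}

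\begin{remark}\label{convention}
Blow up a sphere whose normal bundle has degree $-1$ in a $6$-manifold. Then $D=\PP^2\#\overline{\PP}{}^2$ and $\alpha=1$. In the usual basis, $l=H-E$ and $c_1(N_D)=-H$. The class $H+E$ is also the fiber class of a smooth fibration, with positive area and normal degree $-1$. By \eqref{square} with $k=2$, its ratio is $1/\rho<1=\alpha$. So Theorem \ref{six}(i) would fail for this choice of fiber class.
\end{remark}

\begin{remark}
The remaining divisor in dimension 6 is $\PP^2$ with normal degree $-1$, and here we only repeat the observation made in \cite{LRZ}. Every symplectic form on $\PP^2$ is diffeomorphic to a multiple of the Fubini--Study form (\cite{Gr}, \cite{Ta}). So the gluing in Lemma \ref{recognize} applies with a point in place of $\Sigma$, and no deformation is needed.
\end{remark}

\begin{thebibliography}{McS}

\bibitem[Bu]{Bu} O. Buse, \emph{Negative inflation and stability in symplectomorphism groups of ruled surfaces}, J. Symplectic Geom. 9 (2011), 147--160.

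\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem[Gro]{Gro} A. Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. 79 (1957), 121--138.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Birational equivalence in the symplectic category}, Invent. Math. 97 (1989), 485--522.

\bibitem[HLR]{HLR} J. Hu, T.-J. Li and Y. Ruan, \emph{Birational cobordism invariance of uniruled symplectic manifolds}, Invent. Math. 172 (2008), 231--275.

\bibitem[Ko]{Ko} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[LM]{LM} F. Lalonde and D. McDuff, \emph{The classification of ruled symplectic $4$-manifolds}, Math. Res. Lett. 3 (1996), 769--778.

\bibitem[Le]{Le} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995), 247--258.

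\bibitem[LL]{LL} T.-J. Li and A. Liu, \emph{Symplectic structure on ruled surfaces and a generalized adjunction formula}, Math. Res. Lett. 2 (1995), 453--471.

\bibitem[LR]{LR} T.-J. Li and Y. Ruan, \emph{Symplectic birational geometry}, arXiv:0906.3265.

\bibitem[LRZ]{LRZ} T.-J. Li, Y. Ruan and W. Zhang, \emph{Symplectic blowing down in dimension six}, Acta Math. Sin. (Engl. Ser.) 38 (2022), 1831--1855. Numbering follows arXiv:2207.06111.

\bibitem[LU]{LU} T.-J. Li and M. Usher, \emph{Symplectic forms and surfaces of negative square}, J. Symplectic Geom. 4 (2006), 71--91.

\bibitem[Mc1]{Mc1} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem[Mc2]{Mc2} D. McDuff, \emph{From symplectic deformation to isotopy}, in: Topics in symplectic $4$-manifolds, International Press, 1998; arXiv:dg-ga/9606004.

\bibitem[McS]{McS} D. McDuff and D. Salamon, \emph{Introduction to symplectic topology}, 2nd ed., Oxford University Press, 1998.

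\bibitem[Sa]{Sa} D. Salamon, \emph{Uniqueness of symplectic structures}, Acta Math. Vietnam. 38 (2013), 123--144; arXiv:1211.2940.

\bibitem[Ta]{Ta} C. H. Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996), 845--918.

\bibitem[Th]{Th} W. P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\end{thebibliography}

\end{document}
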